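\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\br}{\bar\rho}
\newcommand{\bd}{\bar\delta}

\title{Minimax regret for multi-armed Narendra-Shapiro algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadat, Panloup and Saadane proved that the over-penalized Narendra-Shapiro (NS) algorithm with two arms has pseudo-regret at most $31.1\sqrt{2n}$. We show that with $d$ arms and the classical linear penalty, it reaches the minimax order: suitable steps give the bound $27\sqrt{dn}$ for all $d$ and $n$. We also prove the bound $2\sqrt{(d-1)n\log d}$, valid even for adversarial rewards, which lowers the two-armed bound from $44\sqrt n$ to $1.67\sqrt n$.
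\smallskip

\noindent Finally, we find the exact order of the two-armed worst-case regret for every level of over-penalization. Without over-penalization it is $n^{3/4}$, whereas simulations had suggested only a logarithmic loss with respect to $\sqrt n$.
\end{abstract}

\section{Introduction}

The Narendra-Shapiro algorithm (NSa) goes back to \cite{Norman,SN}. It keeps a probability vector on $d$ arms, draws an arm from it, and moves the vector linearly towards this arm when it wins. In this crude form it may converge to a wrong arm \cite{LPT}. Lamberton and Pag\`es \cite{LP} removed this defect by penalizing the arms that lose. Gadat, Panloup and Saadane \cite{GPS} then introduced the \textit{over-penalized} NSa, in which a winning arm is also penalized with probability $1-\sigma$.

Let $A_n^i\in[0,1]$ be the reward of arm $i$ at time $n$, and let $I_n$ be the arm that is played. Unless stated otherwise, the vectors $(A_n^i)_{i\le d}$ are i.i.d., with means $p_1\ge\dots\ge p_d$ unknown to the player. We write $\Delta_i=p_1-p_i$.
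\smallskip

\textbf{Known regret bounds.} We measure a policy by its pseudo-regret
$$\bar R_n=\max_{1\le j\le d}\ES\sum_{k=1}^n\big(A_k^j-A_k^{I_k}\big).$$
For $n\ge d$, every policy has $\bar R_n\ge\sqrt{dn}/20$ for some Bernoulli rewards \cite{Auer}. This order is attained by MOSS \cite{AB} and Tsallis-INF \cite{ZS}, among others.

For the NSa, the best result we know is the main theorem of \cite{GPS} (Theorem 3.2 there), which concerns $d=2$. It gives $\bar R_n\le C_\sigma\sqrt n$ when $\sigma<1$, and $\bar R_n\le31.1\sqrt{2n}$ when $\sigma=0$ and the steps are well chosen. For $\sigma=1$, the bound of \cite{GPS} requires $p_2$ to stay away from $1$. For $d>2$, its results are asymptotic.

Other linear updates have been studied since then, in connection with incentive compatibility. The algorithm WSU-UX \cite{FPPV} has worst-case regret of order $n^{2/3}$ \cite{MLM}. Zimmert and Marinov \cite{ZM} gave three better ones for adversarial rewards. A biased WSU-UX reaches $O(\sqrt{dn\log d})$ and TS-Prod reaches $O(\sqrt{dn}+d\log n)$; both divide the observation by a power of the sampling probability. Their algorithm without importance weights, LB-Prod, reaches $O(\sqrt{dn\log n})$ when the horizon is known. The NSa uses neither importance weights nor the horizon.
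\smallskip

\textbf{Objectives.} We address three questions left by \cite{GPS}. Can an NSa be minimax optimal in both $d$ and $n$? Can the two-armed constant be brought close to the simulated values, which are of order one? How much is lost without over-penalization?
\smallskip

\textbf{Outline.} Section \ref{sec:def} defines the algorithms and Section \ref{sec:main} states the results. The explicit bound is proved in Section \ref{sec:explicit}, the minimax bound in Section \ref{sec:minimax}, and the two-armed worst-case order in Section \ref{sec:two}. Some elementary inequalities are gathered in the appendix.

\section{The NS algorithms}\label{sec:def}

\subsection{Penalized and over-penalized NSa}
Let $\sigma\in[0,1]$ and let $(B_n)$ be i.i.d.\ Bernoulli variables with parameter $\sigma$, independent of everything else. Let $(e_i)$ be the canonical basis of $\mathbb R^d$ and $X_0=(1/d,\dots,1/d)$. At step $n$, the arm $I_n$ is drawn from $X_{n-1}$ and
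\begin{equation}\label{eq:algo}
X_n=X_{n-1}+\gamma_nA_n^{I_n}(e_{I_n}-X_{n-1})+\gamma_n\rho_n\big(1-A_n^{I_n}B_n\big)\,\Pi(I_n,X_{n-1}).
\end{equation}
The penalty vector $\Pi(i,x)$ has coordinates summing to zero, and $\Pi^i(i,x)=-x^i$. For $d=2$ this determines $\Pi$, and \eqref{eq:algo} is exactly the algorithm of \cite{GPS}. The case $\sigma=1$ is the algorithm of \cite{LP}.

\subsection{Sharing the penalty between several arms}
For $d>2$, the mass taken from arm $i$ has to be redistributed. We consider two rules: for $j\ne i$,
$$\textnormal{(U)}\quad\Pi^j(i,x)=\frac1{d-1}-x^j,\qquad\qquad\textnormal{(S)}\quad\Pi^j(i,x)=\frac{x^i}{d-1}.$$
Rule (U) moves $x$ towards the uniform law on the other arms. It is the penalty of the classical linear reward-penalty automaton \cite{NT}. Rule (S) is the one chosen in \cite{GPS}. The two rules coincide when $d=2$.

We call positive steps \textit{admissible} if $\gamma_n(1+\rho_n)\le1$, or if $d=2$ and $\gamma_n,\rho_n\le1$. In both cases $X_n$ remains a probability vector.

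\section{Main Results}\label{sec:main}

\subsection{Regret of the over-penalized multi-armed bandit}
We begin with a bound that has a small constant and needs no statistical assumption. Set $\eta_n=\sqrt{\frac{\log d}{(d-1)(n+1)}}$ for $n\ge0$, and
\begin{equation}\label{eq:steps1}
\rho_n=(d-1)\left[\frac{\eta_{n-1}}2+\frac1d\Big(\frac1{\eta_n}-\frac1{\eta_{n-1}}\Big)\right],\qquad\gamma_n=\frac{\eta_n}{1+\eta_n\rho_n}.
\end{equation}
These steps are admissible since $\eta_n<1$. For $d=2$, they behave like $\gamma_n\approx0.83/\sqrt n$ and $\rho_n\approx0.72/\sqrt n$.

\begin{theo}\label{theo:explicit}
Consider \eqref{eq:algo} with $\sigma=0$, rule \textnormal{(U)} and the steps \eqref{eq:steps1}. The rewards $(A_n^i)_i\in[0,1]^d$ may be chosen by an adversary who knows the past but not $I_n$. Then
$$\forall n\ge1,\qquad\bar R_n\le2\sqrt{(d-1)\,n\log d}.$$
In particular, $\bar R_n\le1.67\sqrt n$ when $d=2$.
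\end{theo}

For two arms, this divides the bound of \cite{GPS} by $26$. Our main theorem removes the factor $\sqrt{\log d}$ for i.i.d.\ rewards. It uses a larger reward step and a smaller penalty: for $D\ge2$, let
\begin{equation}\label{eq:steps2}
\gamma_n=\frac{2\log D}{\sqrt{D\,(n\vee4D)}},\qquad\rho_n=\sqrt{\frac D{n\vee4D}}.
\end{equation}
These steps are admissible since $\gamma_n\le1/e$ and $\rho_n\le1/2$.

\begin{theo}\label{theo:main}
The following bounds hold for all $d\ge2$, all $n\ge1$ and all i.i.d.\ rewards in $[0,1]$.
\smallskip

\noindent(a) There is a universal constant $C$ such that, for every $\sigma\in[0,1)$, rule \textnormal{(U)} with the steps \eqref{eq:steps2} and $D=d/(1-\sigma)$ satisfies
$$\bar R_n\le C\sqrt{\frac{dn}{1-\sigma}}.$$
Rule \textnormal{(S)} with $D=d^2/(1-\sigma)$ satisfies $\bar R_n\le Cd\sqrt{n/(1-\sigma)}$.
\smallskip

\noindent(b) Take $\sigma=0$ and rule \textnormal{(U)}. Use the steps \eqref{eq:steps1} if $\log d\le180$, and the steps \eqref{eq:steps2} with $D=d$ otherwise. Then
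$$\bar R_n\le27\sqrt{dn}.$$
\end{theo}

\begin{rmq}
By the lower bound of \cite{Auer}, the order $\sqrt{dn}$ is optimal. The purpose of Theorem \ref{theo:main} is to reach this order: our value of $C$ in (a) is very large, and for any practical $d$ the better numerical bound is that of Theorem \ref{theo:explicit}. For rule \textnormal{(S)}, we know of no earlier regret bound with $d>2$. We have not been able to decide whether its factor $d$ can be replaced by $\sqrt d$.
\end{rmq}

\subsection{The effect of over-penalization with two arms}
The next result uses exactly the steps of \cite{GPS}.

\begin{theo}\label{theo:two}
Let $d=2$, $\gamma_n=\gamma_1/\sqrt n$ and $\rho_n=\rho_1/\sqrt n$ with $(\gamma_1,\rho_1)\in(0,1)^2$. Set
$$\psi_\sigma(n)=\min\Big\{\frac{\sqrt n}{1-\sigma},\ n^{3/4}\Big\}.$$
There are constants $c,C>0$, depending only on $(\gamma_1,\rho_1)$, such that for Bernoulli rewards
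$$\forall\sigma\in[0,1],\ \forall n\ge1,\qquad c\,\psi_\sigma(n)\le\sup_{0\le p_2<p_1\le1}\bar R_n\le C\,\psi_\sigma(n).$$
\end{theo}

\begin{rmq}
The best constant $C_\sigma$ in \cite[Theorem 3.2(a)]{GPS} is therefore of order $1/(1-\sigma)$. For $\sigma=1$, the simulations discussed in \cite[Remark 3.1]{GPS} suggested a logarithmic growth of $\sup_p\bar R_n/\sqrt n$. The true growth is $n^{1/4}$.
\end{rmq}

\section{Proof of the explicit bound (Theorem \ref{theo:explicit})}\label{sec:explicit}

The two terms of $\rho_n$ in \eqref{eq:steps1} play different roles. The first cancels the second-order term of a logarithmic potential, as the bias of the losses does in \cite{ZM}. The second compensates for the decrease of the step, as the online correction of Orseau, Lattimore and Legg \cite{OLL} does. We borrow their concavity argument.

\subsection{Notations}
Fix an arm $j$ and a step $n$, and condition on the past and on the rewards $a_i=A_n^i$. Write
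$$x=X_{n-1}^j,\quad y=1-x,\quad x'=X_n^j,\quad\bar a=\sum_iX_{n-1}^ia_i,$$
and $\eta=\eta_n$, $\eta_-=\eta_{n-1}$, $\rho=\rho_n$, $m=m_n=1-\eta/\eta_-\in(0,1/3]$. Then \eqref{eq:algo} and \eqref{eq:steps1} read
\begin{equation}\label{eq:ratio}
(1+\eta\rho)\,x'=x+\eta a_{I_n}(\un_{I_n=j}-x)+\frac{\eta\rho}{d-1}\un_{I_n\ne j},\qquad\frac{\eta\rho}{d-1}=\frac{\eta\eta_-}2+\frac md.
\end{equation}
In particular, all the weights stay positive.

\subsection{Evolution of $\log X_n^j$}
\begin{lemma}\label{lem:log}
We have
$$\frac{\ES\log(dx')}{\eta}-\frac{\log(dx)}{\eta_-}\ge a_j-\bar a-\frac{(d-1)\eta_-}2-\frac{2m^2}{3\eta}.$$
\end{lemma}

\begin{proof}
Let $Q=(1+\eta\rho)x'/x$. On $\{I_n=j\}$, which has probability $x$, we have $Q=1+\eta a_jy/x$. Lemma \ref{lem:tech}$(i)$ and $a_j\le1$ give
\begin{equation}\label{eq:own}
x\log Q\ge\eta a_jy-\frac{\eta^2y^2}{2x+\eta y}.
\end{equation}
On $\{I_n=i\}$ with $i\ne j$, set $v=\eta\eta_-y/(2x)$. Since $1-\eta a_i+\eta\eta_-/2\ge e^{-\eta a_i}$,
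$$Q=1-\eta a_i+\frac{\eta\eta_-}2+v+\frac m{dx}\ge e^{-\eta a_i}\Big(1+v+\frac m{dx}\Big).$$
By concavity of the logarithm,
$$\log\Big(1+v+\frac m{dx}\Big)\ge(1-m)\log\frac{1+v}{1-m}-m\log(dx).$$
Moreover, since $(1-m)\eta_-=\eta$ and $\eta_-\le1$,
$$(1-m)\log(1+v)\ge\frac{(1-m)v}{1+v}\ge\frac{\eta^2y}{2x+\eta y}.$$
Together with Lemma \ref{lem:tech}$(iii)$, this gives on $\{I_n=i\}$
\begin{equation}\label{eq:other}
\log Q\ge-\eta a_i+\frac{\eta^2y}{2x+\eta y}+m-\frac23m^2-m\log(dx).
\end{equation}
Multiply \eqref{eq:other} by $X^i_{n-1}$, sum over $i\neq j$ and add \eqref{eq:own}. The terms with denominator $2x+\eta y$ cancel. Using $\log(1+\eta\rho)\le\eta\rho$, we obtain
$$\ES\log(dx')-(1-m)\log(dx)\ge\eta(a_j-\bar a)-\eta\rho+m\big[y+x\log(dx)\big]-\frac23m^2.$$
Now $x\log(dx)\ge x-1/d$, so the bracket is at least $1-1/d$. By \eqref{eq:ratio}, $\eta\rho-m(1-1/d)=(d-1)\eta\eta_-/2$. It remains to divide by $\eta$.
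\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:explicit}]
Set $\kappa=\sqrt{(d-1)\log d}$. For $N\le2$, we have $\bar R_N\le N\le2\kappa\sqrt N$. Let $N\ge3$ and sum Lemma \ref{lem:log} over $n\le N$. As $dX_0^j=1$ and $dX_N^j\le d$,
$$\frac{\bar R_N}\kappa\le\sqrt{N+1}+\sum_{n=1}^N\frac1{2\sqrt n}+\frac2{3\log d}\sum_{n=1}^N\frac{(\sqrt{n+1}-\sqrt n)^2}{\sqrt{n+1}}.$$
By convexity, the first sum is at most $\sqrt{N+1/2}-\sqrt{1/2}$. The $n$-th term of the second sum is at most $\frac12(n^{-1/2}-(n+1)^{-1/2})$, and $3\log d\ge2$. Hence
$$\frac{\bar R_N}\kappa\le2\sqrt N+\Big(\frac3{4\sqrt N}-\frac1{2\sqrt{N+1}}\Big)-\Big(\sqrt{\tfrac12}-\frac12\Big).$$
The first bracket decreases with $N$ and is below $0.19$ at $N=3$. The second exceeds $0.2$.
\end{proof}

\section{Proof of the minimax bound (Theorem \ref{theo:main})}\label{sec:minimax}

The previous proof needs $\rho_n\ge(d-1)\gamma_n/2$, and this fails for the steps \eqref{eq:steps2}. The penalty then no longer compensates for the noise on the weight of the best arm, so we cannot follow this weight alone. Instead, for each level $b$, we follow the total weight of the arms with gap at most $b$. When this weight is not too small, its noise is harmless. When it is small, the current regret is about $b$ or more, and this makes the best arm grow. We take one Lyapunov function for each situation and use their minimum.

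\subsection{Notations and a general bound}
Fix a step $n$. In the lemmas below, expectations are conditional on the first $n-1$ steps. We write $X,I,A,B,\gamma,\rho$ for $X_{n-1},I_n,A_n^{I_n},B_n,\gamma_n,\rho_n$, and a prime denotes the value after the step. For $b\in[0,1]$, let $S_b=\{i:\Delta_i\le b\}$ and
$$z=X^1,\qquad x_b=\sum_{i\in S_b}X^i,\qquad g_b=1-x_b,\qquad G_b=\int_b^1g_u\,du=\sum_iX^i(\Delta_i-b)_+.$$
The current regret is $r=\sum_iX^i\Delta_i=\int_0^1g_b\,db$, and $\bar R_N=\sum_{n=1}^N\ES\,r(X_{n-1})$. Finally, let $q=1-\sigma p_2$, assumed positive, and
$$D_*=\frac{d-1}q\ \text{ for rule (U)},\qquad D_*=\frac{(d-1)^2}q\ \text{ for rule (S)}.$$

\begin{proposition}\label{prop:general}
Let $D\ge D_*$, $\ell\ge100$, $L\ge100$ and $\bg,\br,\bd,\beta>0$ satisfy
\begin{gather}
\bd\br\ge2.7D,\qquad\bd\bg\ge5L,\qquad L\ge\log(1+\bd/\bg),\label{eq:H1}\\
\beta\ge\max\Big\{\tfrac98(\br+\bd),\ 200\bg,\ 11\sqrt{\bd\br/(d-1)}\Big\}.\label{eq:H2}
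\end{gather}
Assume that the steps are admissible, with $\gamma_n=\bg/\sqrt n$ and $\rho_n=\br/\sqrt n$ for $n\ge\beta^2$. Then, for all $N\ge1$,
$$\bar R_N\le\Big(3.6\,\beta+1.61\,\frac{\bg K^2}\ell\Big)\sqrt N,\qquad\text{where }K=\br+2e^\ell\bg+\frac{1.7\,\ell}\bg.$$
\end{proposition}

We work under these assumptions until the proposition is proved. Set $\epsilon=\bg/\bd$ and $\delta=\gamma/\epsilon$. For $n\ge\beta^2$, we have $\delta=\bd/\sqrt n$, and \eqref{eq:H2} gives
\begin{equation}\label{eq:small}
\rho\le1,\qquad\gamma\le\frac1{200},\qquad\gamma(1+\rho)\le\frac1{100},\qquad\frac{\delta\rho}{d-1}\le\frac1{121}.
\end{equation}
Our two Lyapunov functions are
$$U(z)=\frac1{10}+\frac\epsilon{z+\epsilon}+\frac1{2L}\log\frac{1+\epsilon}{z+\epsilon},\qquad W(x)=\frac{1.6}\ell\,(x-1-\log x),$$
with $W(0)=+\infty$. Both decrease on $[0,1]$, and $0.1\le U\le1.6$ by \eqref{eq:H1}. The next lemma contains all that we use about the penalty rule.

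\begin{lemma}\label{lem:step}
For both rules and all $b\in[0,1]$,
\begin{align}
x_b'&\ge x_b+\gamma A(\un_{I\in S_b}-x_b)-\gamma\rho x_b,\label{eq:xb}\\
z'&\ge z+\gamma A(\un_{I=1}-z)-\gamma\rho z+\gamma\rho\nu,\label{eq:z}
\end{align}
where $0\le\nu\le\un_{I\ne1}/(d-1)$ and $\ES\nu\ge(1-z)^2/D$.
\end{lemma}

\begin{proof}
Set $\pi_i=1/(d-1)$ for (U) and $\pi_i=X^i/(d-1)$ for (S). In both cases $\Pi^j(I,X)\ge-X^j+\pi_I\un_{I\ne j}$. This gives \eqref{eq:xb}, and \eqref{eq:z} with $\nu=(1-AB)\pi_I\un_{I\ne1}$. We have $\ES\nu\ge q\sum_{i\ge2}X^i\pi_i$. This lower bound equals $q(1-z)/(d-1)$ for (U). For (S), it is at least $q(1-z)^2/(d-1)^2$ by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Evolution of the best arm when $S_b$ has a small weight}
\begin{lemma}\label{lem:U}
If $b\in(0,1]$, $n\ge\beta^2/b^2$ and $x_b\le0.002$, then $n\,\ES[U(z')-U(z)]\le-2.6$.
\end{lemma}

\begin{proof}
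We have $z\le x_b\le0.002$ and, by \eqref{eq:H2},
\begin{equation}\label{eq:rbig}
r\ge bg_b\ge0.998\,\beta/\sqrt n\ge\rho+1.1\,\delta.
\end{equation}
Set
$$s=\frac\epsilon{z+\epsilon},\qquad\xi=A(\un_{I=1}-z)-\rho z+\rho\nu,\qquad\zeta=\frac{\gamma\xi}{z+\epsilon}=\delta s\xi.$$
Then $\zeta\ge-1/100$ by \eqref{eq:small}, and $z'+\epsilon\ge(z+\epsilon)(1+\zeta)$ by \eqref{eq:z}. Lemma \ref{lem:tech}$(ii)$ yields
\begin{equation}\label{eq:dU}
U(z)-U(z')\ge\frac{s\zeta}{1+\zeta}+\frac{\log(1+\zeta)}{2L}\ge\Big(s+\frac1{2L}\Big)\Big(\zeta-\frac{100}{99}\zeta^2\Big).
\end{equation}
We have $\ES\xi=z(r-\rho)+\rho\,\ES\nu$. On $\{I=1\}$, $|\xi|\le1$. On $\{I\ne1\}$, $\xi$ is the difference of the nonnegative numbers $\rho\nu$ and $(A+\rho)z$, so $\xi^2\le4z^2+\rho^2\nu/(d-1)$. Therefore
$$\frac{100}{99}\,\ES\xi^2\le1.02\Big(z+\frac{\rho^2}{d-1}\ES\nu\Big).$$
Since $\delta sz=\gamma(1-s)$, it follows that
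\begin{align*}
\ES\Big[\zeta-\frac{100}{99}\zeta^2\Big]&\ge\gamma(1-s)(r-\rho-1.02\,\delta s)+s\delta\rho\Big(1-\frac{1.02\,\delta\rho}{d-1}\Big)\ES\nu\\
&\ge\gamma\delta(1-s)(1.1-1.02s)+0.98\,\frac{s\delta\rho}D.
\end{align*}
The last line uses \eqref{eq:rbig}, \eqref{eq:small} and $\ES\nu\ge0.998^2/D$. Next, for $s\in[0,1]$,
$$\Big(s+\frac1{2L}\Big)(1.1-1.02s)\ge\frac{1.1}{2L}(1+s),$$
because the left side is concave in $s$ and the inequality holds at $s=0$ and $s=1$. Inserting these bounds in \eqref{eq:dU} and using \eqref{eq:H1}, we get
$$n\,\ES[U(z)-U(z')]\ge\frac{1.1\,\bg\bd}{2L}(1-s^2)+\frac{0.98\,\bd\br}D\,s^2\ge2.6.\qedhere$$
\end{proof}

\subsection{Evolution of the weight of $S_b$ when it is not too small}
Define the nonnegative error term
$$\mathcal E_n(b)=\frac{1.6\,\bg\sqrt n}\ell\left[g_b\Big(\frac K{\sqrt n}-G_b\Big)_++0.003\,\frac{K^2}n\right].$$
It is small once integrated over the levels. Indeed, $b\mapsto G_b$ is absolutely continuous, with derivative $-g_b$ and $G_1=0$. Hence $\int_0^1g_b(t-G_b)_+db\le t^2/2$ for every $t\ge0$, and whatever the value of $X$,
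\begin{equation}\label{eq:intE}
\int_0^1\mathcal E_n(b)\,db\le0.805\,\frac{\bg K^2}{\ell\sqrt n}.
\end{equation}

\begin{lemma}\label{lem:W}
If $n\ge\beta^2$ and $x_b\ge e^{-\ell-1}$, then $n\,\ES[W(x_b')-W(x_b)]\le-2.7g_b+\mathcal E_n(b)$.
\end{lemma}

\begin{proof}
We drop the index $b$. Set $\xi=A(\un_{I\in S}/x-1)$ and $\zeta=\gamma(\xi-\rho)\ge-1/100$. By \eqref{eq:xb}, $0<x(1+\zeta)\le x'\le1$. Since $W$ decreases on $(0,1]$, Lemma \ref{lem:tech}$(ii)$ gives
$$\frac\ell{1.6}\big(W(x')-W(x)\big)\le x\zeta-\log(1+\zeta)\le-g\zeta+0.51\,\zeta^2.$$
Let $r_S=x^{-1}\sum_{i\in S}X^i\Delta_i\le b$. Since $r=xr_S+gb+G$, we have
$$\ES\xi=r-r_S=g(b-r_S)+G\ge G\ge0.$$
Also $\ES\xi^2\le\ES(\un_{I\in S}/x-1)^2=g/x$, so $\ES\zeta^2\le\gamma^2(g/x+\rho^2)$. Thus
$$n\,\ES[W(x')-W(x)]\le\frac{1.6\,\bg\sqrt n}\ell\left[g\Big(\rho+\frac{0.51\gamma}x-G\Big)+0.51\,\gamma\rho^2\right].$$
We have $0.51/x\le2e^\ell$ and $0.51\gamma\rho^2\le0.003K^2/n$. The last term in the definition of $K$ contributes $1.6\times1.7\,g\ge2.7g$, and the result follows.
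\end{proof}

\subsection{Combining the two Lyapunov functions}
\begin{proof}[Proof of Proposition \ref{prop:general}]
For $b\in(0,1]$, set
$$V_b(X)=\min\{U(z),W(x_b)\}\in[0,1.6],\qquad n_b=\lceil\beta^2/b^2\rceil.$$
We claim that for $n\ge n_b$, conditionally on the past,
\begin{equation}\label{eq:key}
n\,\ES V_b(X')-(n-1)V_b(X)\le-g_b+\mathcal E_n(b).
\end{equation}

\textit{Case $U(z)<W(x_b)$.} Then $-\log x_b\ge\ell W(x_b)/1.6\ge6.25$, so $x_b\le0.002$. We bound $V_b(X')$ by $U(z')$ and apply Lemma \ref{lem:U}. The left side of \eqref{eq:key} is at most $-2.6+U(z)\le-1\le-g_b$.

\textit{Case $W(x_b)\le U(z)$.} Then $W(x_b)\le1.6$, so $x_b\ge e^{-\ell-1}$. Moreover $W(x_b)\le1.7g_b$. This is clear if $x_b\le1/20$, and otherwise it follows from $x-1-\log x\le(1-x)^2/x$ and $\ell\ge100$. We bound $V_b(X')$ by $W(x_b')$ and apply Lemma \ref{lem:W}. The left side of \eqref{eq:key} is at most $-2.7g_b+\mathcal E_n(b)+W(x_b)\le-g_b+\mathcal E_n(b)$.
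\smallskip

Let $b\ge\beta/\sqrt N$, so that $n_b\le N$. We take expectations in \eqref{eq:key}, sum over $n_b\le n\le N$, and use $g_b\le1$ for $n<n_b$:
$$\sum_{n=1}^N\ES\,g_b(X_{n-1})\le(1+1.6)(n_b-1)+\sum_{n=1}^N\ES\,\mathcal E_n(b)\le\frac{2.6\,\beta^2}{b^2}+\sum_{n=1}^N\ES\,\mathcal E_n(b).$$
For $b<\beta/\sqrt N$, we bound the left side by $N$. Integrating over $b\in(0,1]$ and using \eqref{eq:intE}, we obtain
$$\bar R_N\le\beta\sqrt N+2.6\,\beta\sqrt N+1.61\,\frac{\bg K^2}\ell\sqrt N.\qedhere$$
\end{proof}

A first consequence concerns arbitrary constants in the steps.

\begin{coro}\label{coro:any}
Assume that the steps are admissible, with $\gamma_n=\bg/\sqrt n$ and $\rho_n=\br/\sqrt n$ for $n\ge n_0$. Then $\bar R_N\le C(\bg,\br,n_0)\,D_*\sqrt N$ for all $N$, where $C$ is bounded on compact subsets of $(0,\infty)^3$.
\end{coro}

\begin{proof}
Choose $c$ so large that $c\br\ge2.7$ and $c\bg\ge5L_0$, where $L_0=100\vee\log(1+c/\bg)$. Take $D=D_*$, $\ell=100$, $\bd=cD_*$ and $L=L_0D_*$. Since $D_*\ge1$, we have $\log(1+cD_*/\bg)\le D_*\log(1+c/\bg)$, so \eqref{eq:H1} holds. Then \eqref{eq:H2} and $\beta^2\ge n_0$ hold for $\beta=c'D_*$ with $c'$ large enough. Both $c$ and $c'$ can be chosen uniformly on compact sets of $(\bg,\br,n_0)$.
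\end{proof}

\subsection{Choice of the parameters}
\begin{proof}[Proof of Theorem \ref{theo:main}]
Since $q\ge1-\sigma$, the values of $D$ in the theorem satisfy $D\ge D_*$. The steps \eqref{eq:steps2} correspond to $\bg=2\log D/\sqrt D$, $\br=\sqrt D$ and $n_0=4D$. For $2\le D\le e^{180}$, part $(a)$ follows from Corollary \ref{coro:any}.

For $\log D\ge180$, take
$$\bd=2.7\sqrt D,\qquad L=\log D,\qquad\ell=0.9\log D.$$
Then \eqref{eq:H1} holds, because $\bd\bg=5.4L$ and $1+\bd/\bg=1+1.35D/\log D\le D$. Moreover
$$\frac K{\sqrt D}=1+\frac{4\log D}{D^{0.1}}+0.765\le1.77,\qquad1.61\,\frac{\bg K^2}\ell\le11.3\sqrt D.$$
Conditions \eqref{eq:H2} and $\beta^2\ge4D$ hold with $\beta=19\sqrt D$. Proposition \ref{prop:general} then completes the proof of $(a)$.

For $(b)$, if $\log d\le180$, Theorem \ref{theo:explicit} is enough since $2\sqrt{180}<27$. Otherwise $D=d$, and both conditions on $\beta$ hold with $\beta=\frac98(\br+\bd)=4.1625\sqrt d$. Hence $\bar R_N\le(15+11.3)\sqrt{dN}\le27\sqrt{dN}$.
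\end{proof}

\section{Worst-case regret of the two-armed bandit (Theorem \ref{theo:two})}\label{sec:two}

Write $\Delta=p_1-p_2>0$.

\subsection{Upper bound}
Here $D_*=1/q$, and $q=1-\sigma p_2\ge\max\{1-\sigma,\Delta\}$. Corollary \ref{coro:any} gives both $\bar R_N\le C\sqrt N/(1-\sigma)$ and $\bar R_N\le C\sqrt N/\Delta$. Multiplying the second bound by the trivial bound $\bar R_N\le N\Delta$ gives $\bar R_N^2\le CN^{3/2}$.

\subsection{Lower bound}
We study high powers of the weight of the bad arm. Such powers are used in \cite{GPS} for upper bounds; here the exponent grows with time. Fix $N$ and set
$$\Lambda=\frac{96}{\gamma_1^2},\qquad\Delta=\frac{\psi_\sigma(N)}{32\Lambda N},\qquad p_1=1,\qquad p_2=1-\Delta,\qquad M=\Big\lfloor\frac1{64\Delta^2}\Big\rfloor.$$
Since $\Delta\le1/(32\Lambda)$, we have $p_2\ge1/2$, $M\ge4\Lambda^2$ and $M\ge1/(128\Delta^2)$. Since $q=1-\sigma+\sigma\Delta$,
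\begin{equation}\label{eq:qD}
q\Delta\sqrt N\le(1-\sigma)\Delta\sqrt N+\Delta^2\sqrt N\le\frac1{16\Lambda}.
\end{equation}
Let $Y_n=X_n^2>0$. We will show that $\ES Y_n\ge4^{-\Lambda}e^{-3}$ for all $n\le N$. This proves the theorem, since $\bar R_N=\Delta\sum_{n<N}\ES Y_n$. At step $n$ we write $y=Y_{n-1}$ and $x=1-y$, and $\ES_{n-1}$ denotes the expectation given the past.

\paragraph{Before time $M$.} From \eqref{eq:algo},
$$\ES_{n-1}Y_n-\tfrac12=\big(1-2\gamma_n\rho_n(1-\sigma)\big)\big(y-\tfrac12\big)-\gamma_n\Delta\,y(x+\sigma\rho_ny).$$
Hence $|\ES Y_n-\frac12|\le\Delta\sum_{k\le n}\gamma_k\le2\Delta\sqrt n$. It follows that $\ES Y_n\ge1/4$ for $n\le M$.

\paragraph{After time $M$.} For $n\ge M$, set $\lambda_n=\Lambda\sqrt{n/M}$. The product $\mu=\lambda_n\gamma_n=\Lambda\gamma_1/\sqrt M$ does not depend on $n$, and
$$\mu\le\min\Big\{\frac12,\,12\Lambda\Delta\Big\},\qquad\frac{\mu^2}{96}=\frac\Lambda M,\qquad\mu\Delta\le\frac\Lambda{8M}.$$

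\begin{lemma}\label{lem:power}
For $n>M$, $\ \ES_{n-1}\big[Y_n^{\lambda_n}\big]\ge(1-\mu q\rho_n)\,Y_{n-1}^{\lambda_{n-1}}$.
\end{lemma}

\begin{proof}
A penalty on arm 1 only increases $Y_n$. Thus $Y_n\ge y(1+\zeta)$, where $\zeta=-\gamma_n$ on $\{I_n=1\}$ and
$$\zeta=\gamma_nA_n^2\,\frac xy-\gamma_n\rho_n(1-A_n^2B_n)\quad\text{on }\{I_n=2\}.$$
We have $\zeta\ge-\gamma_n$ and $\ES_{n-1}\zeta=-\gamma_n\Delta x-\gamma_n\rho_nqy\ge-\gamma_n\Delta x/y-\gamma_n\rho_nq$. We also have
$$\ES_{n-1}\zeta^2\ge\frac{\gamma_n^2x}{12y}.$$
Indeed, if $y\ge1/3$, the event $\{I_n=1\}$ contributes $\gamma_n^2x\ge\gamma_n^2x/(3y)$. If $y<1/3$, the event $\{I_n=2,A_n^2=1\}$ has probability at least $y/2$, and on it $\zeta\ge\gamma_nx/(2y)$. It contributes at least $\gamma_n^2x^2/(8y)$, and $x\ge2/3$.

Let $\theta=\lambda_n-\lambda_{n-1}\le\Lambda/(2M)\le1$. By Lemma \ref{lem:tech}$(iv)$,
$$\ES_{n-1}(1+\zeta)^{\lambda_n}\ge1-\mu q\rho_n+\Big(\frac{\mu^2}{96}-\mu\Delta\Big)\frac xy\ge(1-\mu q\rho_n)\Big(1+\theta\frac xy\Big).$$
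Finally, $1+\theta x/y\ge(1+x/y)^\theta=y^{-\theta}$.
\end{proof}

Jensen's inequality gives $\ES Y_M^\Lambda\ge4^{-\Lambda}$. We iterate Lemma \ref{lem:power}, using $1-t\ge e^{-2t}$ on $[0,1/2]$ and then \eqref{eq:qD}. For $M\le n\le N$, this yields
$$\ES Y_n\ge\ES Y_n^{\lambda_n}\ge4^{-\Lambda}e^{-4\mu q\sqrt N}\ge4^{-\Lambda}e^{-48\Lambda q\Delta\sqrt N}\ge4^{-\Lambda}e^{-3}.$$
This ends the proof of Theorem \ref{theo:two}.\qed

\appendix
\section{Technical inequalities}

\begin{lemma}\label{lem:tech}
$(i)$ For $t\ge0$, $\log(1+t)\ge t-\frac{t^2}{2+t}$, and $\frac{t^2}{2+t}$ increases with $t$.

\noindent$(ii)$ For $t>-1$, $\log(1+t)\ge\frac t{1+t}$. For $t\ge-\frac1{100}$, we have $\frac t{1+t}\ge t-\frac{100}{99}t^2$ and $t-\log(1+t)\le0.51\,t^2$.

\noindent$(iii)$ For $m\in[0,\frac13]$, $-(1-m)\log(1-m)\ge m-\frac23m^2$.

\noindent$(iv)$ If $\lambda\ge2$, $0\le\lambda\gamma\le\frac12$ and $t\ge-\gamma$, then $(1+t)^\lambda\ge1+\lambda t+\lambda^2t^2/8$.
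\end{lemma}

\begin{proof}
$(i)$ The difference of the two sides vanishes at $0$ and has derivative $t^2/((1+t)(2+t)^2)$. The monotonicity is clear.

$(ii)$ The first inequality is $\log u\le u-1$ at $u=1/(1+t)$. The others follow from $\frac t{1+t}=t-\frac{t^2}{1+t}$ and $t-\log(1+t)=\int_0^t\frac u{1+u}du$.

$(iii)$ The left side equals $m-\sum_{k\ge2}\frac{m^k}{k(k-1)}\ge m-\frac{m^2}2-\frac{m^3}2$.

$(iv)$ On $[-\gamma,\infty)$, the second derivative of $(1+t)^\lambda$ is at least $\lambda(\lambda-1)(1-\gamma)^\lambda\ge\lambda^2/4$.
\end{proof}

\end{document}
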